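\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}

\title{\large\bf The union problem in rigid analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions, and the ranks of the Kobayashi seminorm, for which an exhaustion by closed polydiscs forces a rigid analytic space to be Stein. We show that every open immersion of the closed bidisc into the plane is Runge, so that in dimension two such a space is always Stein, unlike over $\mathbb{C}$. In every higher dimension we construct a union of polydiscs without nonconstant meromorphic functions. We also construct a smooth surface which is exhausted by affinoids and has no nonconstant analytic functions.
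\end{abstract}

\tableofcontents

\section{Introduction}

Non-compact rigid analytic spaces are usually studied through an \emph{affinoid exhaustion}, that is, an admissible covering $U_0\Subset U_1\Subset\cdots$ by affinoids. If there is one for which all the maps $\cO(U_{k+1})\to\cO(U_k)$ have dense image, the space is \emph{Stein}, and Kiehl \cite{Kiehl} proved that its coherent sheaves are acyclic. The \emph{union problem} asks whether an affinoid exhaustion by itself already makes a space Stein.

The question arises in practice. In \cite{CDN,GJ}, Stein spaces are introduced as spaces with an affinoid exhaustion, and acyclicity is the property that is used. Unions of closed polydiscs occur in the work of Fargues \cite{Fargues} on $p$-divisible rigid groups. Scholze and Weinstein \cite[\S5.2]{SW} recognise these unions as open polydiscs, over suitable fields and under further conditions on the exhaustion. Several other notions of Stein space are compared in \cite{Liu,MP}. To our knowledge the union problem has not been settled, even for polydiscs.

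We first recall the complex picture. Wermer \cite{Wermer} found non-Runge embeddings of polydiscs in $\mathbb{C}^3$ and in $\mathbb{C}^2$. Forn\ae ss \cite{Fornaess} constructed a non-Stein increasing union of balls, and Forn\ae ss and Stout \cite{FSt} a union of three-dimensional polydiscs without nonconstant holomorphic functions. An increasing union of copies of $\mathbb{C}^2$ need not be Stein \cite{Wold}, and may have only constant holomorphic functions \cite{BTF}. Positive results hold when the Kobayashi metric has corank at most one \cite{FSt,FSi}.

The non-archimedean picture differs because a unit on a polydisc has constant absolute value. In dimension two this rules out Wermer's phenomenon altogether. In higher dimensions the same fact lets us control meromorphic functions.

We now state the results. Throughout, $K$ is any field complete for a nontrivial non-archimedean absolute value, $\D^n$ is the closed unit polydisc over $K$, and $\A^n$ is analytic affine space. A \emph{polydisc exhaustion} is an affinoid exhaustion whose members are isomorphic to $\D^n$.

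\begin{thm}[cf.\ \S\ref{sec:runge}]\label{thm:A}
For every open immersion $(x,y):\D^2\to\A^2$, the algebra $K[x,y]$ is dense in $\cO(\D^2)$. Consequently every surface with a polydisc exhaustion is Stein, and so is every increasing union of copies of $\A^2$.
\end{thm}

\begin{thm}[cf.\ \S\ref{sec:examples}]\label{thm:B}
\leavevmode
\begin{enumerate}[(i)]
\item For every $n\ge3$ there is an $n$-dimensional space with a polydisc exhaustion on which every meromorphic function is constant.
\item There is a smooth surface $X$ with an affinoid exhaustion and with $\cO(X)=K$.
\item For $n\ge5$ the space in (i) can be taken to be an increasing union of copies of $\A^n$.
\end{enumerate}
\end{thm}

If $X$ has a polydisc exhaustion and $a\in X(K)$, then $T_aX$ carries a canonical seminorm, the analogue of the Kobayashi metric (Definition \ref{def:rank}). We call the codimension of its kernel the \emph{rank} of $(X,a)$. Over a discretely valued field the rank is always zero, so it gives no further information. Over the remaining fields we obtain the following complete answer.

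\begin{thm}[cf.\ \S\ref{sec:rank}]\label{thm:C}
Suppose that $K$ is not discretely valued, and let $0\le r\le n$. The following are equivalent:
\begin{enumerate}[(i)]
\item Every $n$-dimensional pointed space of rank $r$ with a polydisc exhaustion is Stein.
\item Either $n\le2$ or $r\ge n-1$.
\end{enumerate}
\end{thm}

Finally, we identify the obstruction for arbitrary affinoid exhaustions. This is the analogue of a theorem of Markoe and Silva \cite{Markoe,Silva}.

\begin{thm}[cf.\ \S\ref{sec:cohomology}]\label{thm:D}
A space $X$ with an affinoid exhaustion is Stein if and only if $H^1(X,\cO)=0$.
\end{thm}

In particular $H^1(X,\cO)\ne0$ for all the spaces of Theorem \ref{thm:B}. Thus the definition recalled in \cite{CDN,GJ} has to be read together with Kiehl's density condition. This changes nothing for spaces known to satisfy that condition, such as the Drinfeld half-spaces.

The map in Lemma \ref{lem:wermer} is Wermer's, and the inclusions between the surfaces $\xi\eta=Q(\zeta)$ in \S\ref{subsec:surface} go back to Forn\ae ss' example. Lemma \ref{lem:FB} uses the classical linearisation of an attracting basin. The main new arguments are the proof of Theorem \ref{thm:A} and the derivative estimate of Lemma \ref{lem:estimate}. We do not know whether increasing unions of copies of $\A^3$ or $\A^4$ are always Stein, and we do not treat unions inside a fixed Stein space.

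\section{Exhaustions and Stein spaces}

We fix $\pi\in K$ with $0<|\pi|<1$, and write $K^\circ$ and $\widetilde K$ for the valuation ring and residue field. For $\rho\in|K^\times|$, let $\D^n(\rho)$ be the closed polydisc of radius $\rho$ and $\|\cdot\|_\rho$ its Gauss norm. Vectors and matrices carry the maximum norm. We use the following facts from \cite[Chapters 5--7]{BGR}.
\begin{itemize}
\item The Tate algebra $K\langle w_1,\dots,w_n\rangle$ is factorial and satisfies the Nullstellensatz. Its units are the elements $c(1+h)$ with $c\in K^\times$ and $\|h\|_1<1$.
\item If $\|h\|_\rho<\rho$, then $\mathrm{id}+h$ is an automorphism of $\D^n(\rho)$.
\item A homomorphism of affinoid algebras is finite if its reduction is finite \cite[6.3.5/1]{BGR}.
\item An affinoid subdomain of $\D^n$ which contains $0$ contains some $\D^n(\rho)$.
\end{itemize}

For an affinoid subdomain $U\subset V$, the notation $U\Subset V$ means that $\cO(V)$ has a system of affinoid generators whose supremum norms on $U$ are $<1$. If $V=\D^n$ and $0\in U$, this is equivalent to $U\subset\D^n(\rho)$ for some real $\rho<1$. An open immersion $U\to V$ with $U$ affinoid is \emph{Runge} if $\cO(V)\to\cO(U)$ has dense image. Thus a Stein space is one with an affinoid exhaustion whose inclusions are Runge.

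An \emph{increasing union} is the space obtained by gluing along a sequence of open immersions $X_0\to X_1\to\cdots$, so the $X_k$ form an admissible covering.

\begin{lem}\label{lem:diagonal}
If each $X_k$ has an affinoid (resp.\ polydisc) exhaustion, then so does their increasing union.
\end{lem}
\begin{proof}
Having chosen $U_{k-1}$, use quasi-compactness to find a member of the exhaustion of $X_k$ which contains $U_{k-1}$ and the $k$th members of the exhaustions of $X_0,\dots,X_k$. Take $U_k$ to be the next member.
\end{proof}

A space with an affinoid exhaustion may be viewed as a Berkovich space without boundary which is countable at infinity. We need the following two results.

\begin{thm}\label{thm:known}
Let $X$ have an affinoid exhaustion.
\begin{enumerate}[(i)]
\item \cite[Satz 2.4]{Kiehl} If $X$ is Stein, then $H^q(X,\mathcal F)=0$ for all coherent $\mathcal F$ and all $q\ge1$.
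\item \cite[Theorem 1.12]{MP} $X$ is Stein if and only if both of the following hold. The functions $|f|$, for $f\in\cO(X)$, separate Berkovich points. For every compact set $C$, the hull
\[
\widehat C=\{y\in X: |f(y)|\le\textstyle\sup_C|f|\text{ for all }f\in\cO(X)\}
\]
is compact.
\end{enumerate}
\end{thm}

\section{Runge embeddings of polydiscs}\label{sec:runge}

We begin with embeddings which move only one coordinate. The case $n=1$ shows that every curve with a polydisc exhaustion is Stein.

\begin{lem}\label{lem:graph}
Write $w=(w',w_n)$. Every open immersion $\D^n\to\A^n$ of the form $w\mapsto(w',g(w))$ is Runge.
\end{lem}
\begin{proof}
Write $g(w)-g(w',0)=w_nu(w)$. By injectivity on $\overline K$-points, $u$ has no zero with $w_n\ne0$. On $\{w_n=0\}$ it is the Jacobian determinant, so it has no zero there either. Hence $u=c(1+h)$ with $\|h\|_1<1$. Now $(w',w_n(1+h))$ is an automorphism of $\D^n$, and its components lie in the closure of $K[w',g]$.
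\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\varphi=(x,y)$ and $T=\cO(\D^2)=K\langle s,t\rangle$, and let $\xi,\eta$ be the coordinates of $\A^2$. We will show that $\varphi$ is a finite morphism to a Weierstrass domain.

Since $x$ is nonconstant, an affine change of $\xi$ gives $x(0)=0$ and $\|x\|_1=1$. Its reduction $\tilde x\in\widetilde K[s,t]$ is then nonconstant. After a substitution $s\mapsto s+t^m$ with $m$ large, $\tilde x$ has positive degree in $t$, with leading coefficient in $\widetilde K^\times$. It follows that
\begin{equation}\label{eq:finite}
\widetilde K[s,t]\text{ is finite over }\widetilde K[\tilde x,s^e]\quad\text{for every }e\ge1.
\end{equation}
It also follows that the homomorphism $K\langle\xi\rangle\to K\langle t\rangle$, $\xi\mapsto x(0,t)$, is finite and injective.

Let $P$ be the minimal polynomial of $y(0,t)$ over the fraction field of $K\langle\xi\rangle$. Since $K\langle\xi\rangle$ is normal, $P$ is a monic element of $K\langle\xi\rangle[\eta]$, and
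\[
K\langle\xi\rangle[\eta]/(P)\longrightarrow K\langle t\rangle
\]
is finite and injective. By lying over, every $\overline K$-point of $\D^1\times\A^1$ at which $P$ vanishes belongs to $\varphi(\{s=0\})$. As $\varphi$ is injective on $\overline K$-points, the zero set of $P(x,y)\in T$ is exactly $\{s=0\}$. By the Nullstellensatz and factoriality, $P(x,y)$ is a unit times $s^e$ for some $e\ge1$. After multiplying $P$ by a constant, we therefore have
\[
P(x,y)=s^e(1+h),\qquad\|h\|_1<1.
\]
So $(x,P(x,y)):\D^2\to\D^2$ has reduction $(\tilde x,s^e)$, and it is finite by \eqref{eq:finite}.

Choose $R\in|K^\times|$ with $R\ge\|y\|_1$. Then $\varphi$ maps $\D^2$ into the Weierstrass domain
\[
V=\{|\xi|\le1,\ |\eta|\le R,\ |P|\le1\},
\]
and $T$ is finite over $\cO(V)$, because the finite morphism $(x,P(x,y))$ factors through $V$. Since $\varphi$ is an open immersion, $\cO(V)/\mathfrak m\to T/\mathfrak mT$ is surjective for every maximal ideal $\mathfrak m$ of $\cO(V)$. By Nakayama's lemma, $\cO(V)\to T$ is surjective. As $K[\xi,\eta]$ is dense in $\cO(V)$, the first assertion follows.

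In particular every open immersion $\D^2\to\D^2$ is Runge. Together with Lemma \ref{lem:diagonal}, this gives the remaining assertions.
\end{proof}

\begin{rmk}
The dimension enters through \eqref{eq:finite}. One nonconstant polynomial is always a component of a finite endomorphism of affine space. Two independent polynomials, such as $x$ and $xt$, need not be components of the same one. This pair is what appears in Wermer's map below.
\end{rmk}

\section{Unions without functions}\label{sec:examples}

In each of the constructions of this section, the $k$th inclusion attaches a disc to a very thin hyperbola near a prescribed point. The maximum principle on that disc makes one directional derivative of every function small. We prove this estimate first.

\subsection{Caps}

\begin{defn}
Let $n\ge2$, $\sigma\in|K^\times|$ and $b\in K$, with $0<|b|<\sigma\le1$. An open immersion $\varphi:\D^n(\sigma)\to V$ \emph{has a cap at $b$} if the morphism
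\[
x\longmapsto\varphi(x,b^4/x,0,\dots,0),\qquad|b|^3\le|x|\le|b|^2,
\]
extends to a morphism $\D^1(|b|^2)\to V$.
\end{defn}

The extension maps the circle $|x|=|b|^2$ into $\varphi(\D^n(|b|^2))$. By the maximum principle, every point $y$ in its image satisfies
\begin{equation}\label{eq:max}
|F(y)|\le\|F\circ\varphi\|_{|b|^2}\qquad\text{for all }F\in\cO(V).
\end{equation}

\begin{lem}\label{lem:estimate}
Suppose that $\varphi:\D^n(\sigma)\to V$ has a cap at $b$. Assume either that $f\in\cO(V)$, or that $V$ is a closed polydisc and $f$ is a meromorphic function on $V$ which is analytic on the image of $\varphi$. Then $g=f\circ\varphi$ satisfies
\[
|\partial_2g(0)|\le|b|\,\sigma^{-2}\|g\|_\sigma.
\]
\end{lem}
\begin{proof}
Subtracting a constant, we may assume that $g(0)=0$. Put $\rho=|b|^2$, $M=\|g\|_\sigma$ and $q=(b^3,b,0,\dots,0)$. We claim that
\begin{equation}\label{eq:q}
|g(q)|\le\|g\|_\rho.
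\end{equation}
For $f\in\cO(V)$ this is \eqref{eq:max}. In the meromorphic case write $f=F/G$ with $F,G\in\cO(V)$ coprime. Then $G$ vanishes only where $f$ is not analytic, so $G\circ\varphi$ is a unit on $\D^n(\rho)$. Rescaling $F$ and $G$, we may assume that $\|G\circ\varphi-1\|_\rho<1$. Applying \eqref{eq:max} to $G-1$ gives $|G(\varphi(q))|=1$. Applying it to $F$ then gives $|g(q)|\le\|F\circ\varphi\|_\rho=\|g\|_\rho$, as claimed.

Since $g(0)=0$, we have $\|g\|_\rho\le M|b|^2/\sigma$. In the Taylor expansion
\[
g(q)=b\,\partial_2g(0)+b^3\,\partial_1g(0)+(\text{terms of order}\ge2),
\]
the last two summands have absolute value at most $M|b|^2/\sigma^2$. By \eqref{eq:q} the same bound holds for $g(q)$, hence for $b\,\partial_2g(0)$.
\end{proof}

The next lemma allows us to conclude in every characteristic.

\begin{lem}\label{lem:constant}
Let $X$ be smooth and connected over an algebraically closed complete field. If every analytic (resp.\ meromorphic) function on $X$ has zero differential, then every such function is constant.
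\end{lem}
\begin{proof}
In characteristic zero this is the identity theorem. In characteristic $p$, the kernel of $d:\cO_X\to\Omega^1_X$ is the sheaf of $p$th powers. The same holds for meromorphic functions, which can be written locally as $F/G^p$. Since $p$th roots are unique, they glue. So every function of the kind considered is a $p$th power of another, and hence is a $p^m$th power for all $m$.

Let $f$ be such a function and let $a$ be a point at which it is analytic. As $\cO_{X,a}$ is normal, the $p^m$th root of $f-f(a)$ lies in its maximal ideal, for every $m$. By Krull's intersection theorem $f-f(a)$ vanishes near $a$, and therefore everywhere.
\end{proof}

\subsection{Unions of polydiscs}

\begin{lem}\label{lem:wermer}
Let $n\ge3$ and $0<|\delta|<1$. Then Wermer's map
\[
W_\delta(x,t,u,w')=\big(x,\ xt+\delta^2u,\ t(xt-\delta+2\delta^2u),\ w'\big),
\]
where $w'=(w_4,\dots,w_n)$, is an open immersion $\D^n\to\D^n$. It satisfies
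\begin{equation}\label{eq:cap}
W_\delta(x,\delta/x,0,\dots,0)=(x,\delta,0,\dots,0).
\end{equation}
In particular, for $|b|<\sigma\le1$, the restriction of $W_{b^4}$ to $\D^n(\sigma)$ has a cap at $b$.
\end{lem}
\begin{proof}
Only the first assertion needs proof. Denote the first three coordinates of the target by $\xi,\zeta,\eta$, and put $P=\xi\eta-\zeta(\zeta-\delta)$. Then
\[
P\circ W_\delta=\delta^3(u-\delta u^2),
\]
and $u\mapsto u-\delta u^2$ is an automorphism of $\D^1$. So on the domain $V=\{|P|\le|\delta|^3\}\subset\D^n$ there is a unique analytic function $v$ with $|v|\le|\delta|^2$ and $\delta v-v^2=P$. Its pullback is $\delta^2u$.

Put $A=\zeta-v$ and $C=\zeta+v-\delta$. On $V$ we have $\xi\eta=AC$ and $|C-A|=|\delta|$. After pullback, $A=xt$ and $\eta=tC$; moreover $|C|=|\delta|$ wherever $|x|<|\delta|$. Hence $W_\delta$ maps into the union of the rational domains
\[
V_1=\{|\delta|\le|\xi|,\ |A|\le|\xi|\},\qquad V_2=\{|\delta|\le|C|,\ |\eta|\le|C|\}
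\]
of $V$. The functions $A/\xi$ on $V_1$ and $\eta/C$ on $V_2$ glue to a function $\tau$ with $|\tau|\le1$, $\xi\tau=A$ and $\tau C=\eta$. Then $(\xi,\tau,\delta^{-2}v,w')$ is an inverse to $W_\delta:\D^n\to V_1\cup V_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Let $B_0=\D^n$, with coordinates $z_1,\dots,z_n$, and put $\Sigma=\{\pi,\pi^2,\dots\}^n\subset B_0(K)$. By Weierstrass preparation in each variable, an analytic function on $B_0$ which vanishes on $\Sigma$ is zero, and this remains true after extending $K$. Choose a sequence $(a_k,i_k,r_k)_{k\ge0}$ in which every element of
\[
\Sigma\times\{1,\dots,n\}\times\{|\pi|,|\pi|^2,\dots\}
\]
occurs infinitely often. Write $\Delta(a,r)\subset B_0$ for the closed polydisc with centre $a$ and radius $r$.

Suppose that $B_0\Subset\dots\Subset B_k$ have been constructed. Using a translation and an element of $\mathrm{GL}_n(K^\circ)$, choose an isomorphism $w:B_k\to\D^n$ such that $w(a_k)=0$ and
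\[
\partial/\partial z_{i_k}=c_k\,\partial/\partial w_2\quad\text{at }a_k,\qquad c_k\in K^\times.
\]
Choose $\sigma_k\le1$ with $w^{-1}(\D^n(\sigma_k))\subset\Delta(a_k,r_k)$. Then choose $b_k\in K^\times$ with
\begin{equation}\label{eq:choice}
|b_k|<\sigma_k,\qquad|c_kb_k|\,\sigma_k^{-2}\le\frac1{k+1}.
\end{equation}
Let $B_{k+1}=\D^n$, and embed $B_k$ in it by $\pi W_{b_k^4}\circ w$. The factor $\pi$ ensures that $B_k\Subset B_{k+1}$, and it does not affect the cap. Let $X$ be the union of the $B_k$.

Let $L$ be the completion of $\overline K$ and let $f$ be meromorphic on $X_L$. Write $f=F/G$ on $B_{0,L}$. Let $a\in\Sigma$ with $G(a)\ne0$, and choose $r=|\pi|^m$ so that $G$ has no zero on $\Delta(a,r)_L$. For every $k$ with $(a_k,i_k,r_k)=(a,i,r)$, Lemma \ref{lem:estimate} with $V=B_{k+1,L}$ gives
\[
\Big|\frac{\partial f}{\partial z_i}(a)\Big|\le\frac1{k+1}\sup_{\Delta(a,r)_L}|f|.
\]
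There are infinitely many such $k$, so $df(a)=0$. Thus $G\,(G\,dF-F\,dG)$ vanishes on $\Sigma$, and so it is zero. By the identity theorem $df=0$ on $X_L$. By Lemma \ref{lem:constant}, every meromorphic function on $X_L$ is constant. A meromorphic function on $X$ is analytic at some point of $\Sigma$, so its constant value lies in $K$.
\end{proof}

\subsection{A surface}\label{subsec:surface}

By Theorem \ref{thm:A}, a two-dimensional example cannot be built from polydiscs. We use instead the smooth affine surfaces
\[
S_Q=\{(\xi,\zeta,\eta):\xi\eta=Q(\zeta)\},
\]
where $Q\in K[\zeta]$ is separable and $Q(0)=0$. If $\delta\in K$ and $Q(\delta)\ne0$, then
\[
j_\delta:S_Q\to S_{(\zeta-\delta)Q},\qquad(\xi,\zeta,\eta)\mapsto(\xi,\zeta,(\zeta-\delta)\eta),
\]
is an isomorphism onto the complement of the line $\{\xi=0,\ \zeta=\delta\}$. Indeed, the last coordinate of the inverse is $\eta/(\zeta-\delta)$ where $\zeta\ne\delta$, and is $Q(\zeta)/\xi$ where $\xi\ne0$.

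Let $Q^{-1}$ be the local inverse of $Q$ at $0$. For small $\sigma$, the map
\[
\chi:\D^2(\sigma)\to S_Q^{\mathrm{an}},\qquad(x,t)\mapsto(x,Q^{-1}(xt),t),
\]
is a chart at the origin. For $0<|b|<\sigma$ put $\delta=Q^{-1}(b^4)$. Then $Q(\delta)\ne0$ and $j_\delta\chi(x,b^4/x)=(x,\delta,0)$. So $j_\delta\chi$ has a cap at $b$.

\begin{lem}\label{lem:move}
Let $a\in S_Q(K)$ and $v\in T_aS_Q$ satisfy $\eta(a)\ne0$ and $d\eta(v)\ne0$. There is an automorphism of $S_Q$ which takes $a$ to the origin and takes $v$ to a multiple of $\partial/\partial t$ in the chart $\chi$.
\end{lem}
\begin{proof}
For $q\in K[\eta]$ there is an automorphism of $S_Q$ which fixes $\eta$ and is given by
\[
\zeta\mapsto\zeta+\eta q(\eta),\qquad\xi\mapsto\xi+\frac{Q(\zeta+\eta q(\eta))-Q(\zeta)}{\eta}.
\]
By the hypotheses, we can choose $q$ of degree at most one so that $\zeta+\eta q(\eta)$ vanishes at $a$ and its differential kills $v$. We may therefore assume that $\zeta(a)=0$ and $d\zeta(v)=0$. The equation of $S_Q$ then gives $\xi(a)=0$ and $d\xi(v)=0$. So $a$ lies on the line $\{\xi=\zeta=0\}$, and $v$ is tangent to it. The symmetric automorphism, which fixes $\xi$ and sends $\zeta$ to $\zeta+c\xi$, translates this line by $cQ'(0)$. A suitable $c$ moves $a$ to the origin.
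\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Let $S_0$ be the surface given by $Q=\zeta$. It is the affine plane; let $B_0$ be its unit bidisc, $e_1,e_2$ the standard basis, and $\Sigma\subset B_0(K)$ the set used above. Choose a sequence $(a_k,i_k)$ in which every element of $\Sigma\times\{1,2\}$ occurs infinitely often.

Suppose that $S_k=S_Q$ has been constructed, and contains $S_0$ as a Zariski open subset. The function $\eta$ restricts to a nonzero polynomial on $S_0$, and $d\eta\ne0$ wherever $\eta\ne0$. So we can choose $a_k'\in B_0(K)$ and $v_k\in K^2$, within distance $1/(k+1)$ of $a_k$ and $e_{i_k}$ respectively, which satisfy the hypotheses of Lemma \ref{lem:move}. Let $\gamma$ be an automorphism taking $(a_k',v_k)$ to $(0,c_k\,\partial/\partial t)$. Choose $\sigma_k\le1$ with $\chi(\D^2(\sigma_k))\subset\gamma(B_0)$, choose $b_k$ as in \eqref{eq:choice}, and put $\delta=Q^{-1}(b_k^4)$. Embed $S_k$ in $S_{k+1}=S_{(\zeta-\delta)Q}$ by $j_\delta\gamma$.

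The union $X$ of the $S_k^{\mathrm{an}}$ is smooth and geometrically connected, and it has an affinoid exhaustion by Lemma \ref{lem:diagonal}. Let $L$ be as before. For $f\in\cO(X_L)$, Lemma \ref{lem:estimate} gives
\[
|df(a_k')(v_k)|\le\frac1{k+1}\sup_{B_{0,L}}|f|.
\]
Passing to the limit along the subsequences on which $(a_k,i_k)$ is constant, we find that $df$ vanishes on $\Sigma$, and hence on $X_L$. By Lemma \ref{lem:constant}, $\cO(X_L)=L$, and so $\cO(X)=K$.
\end{proof}

\subsection{Unions of affine spaces}

The map $W_\delta$ is not injective on $\A^n$. With two spare dimensions, it can be replaced by one which is.

\begin{lem}\label{lem:FB}
Let $n\ge5$ and $\delta\in K^\times$. There is an open immersion $\Phi_\delta:\A^n\to\A^n$ with
\[
\Phi_\delta(x,t,0,\dots,0)=(x,\ xt,\ t(xt-\delta),\ 0,\dots,0).
\]
\end{lem}
\begin{proof}
Use coordinates $\xi,\zeta,\eta,v_1,\dots,v_m$, where $m=n-3\ge2$, and put $v_0=\xi\eta-\zeta(\zeta-\delta)$. Let $S$ be the smooth surface $\{v_0=\dots=v_m=0\}$, with coordinate ring $R$. The displayed formula is the open immersion $j_\delta$ of the plane into $S$. So it suffices to construct an open immersion $\Psi:S^{\mathrm{an}}\times\A^{m+1}\to\A^n$ with $\Psi(s,0)=s$.

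\emph{A contraction onto $S$.} Polynomial automorphisms which fix $S$ pointwise act on its normal bundle, which is trivialised by $dv_0,\dots,dv_m$. Let $G\subset\mathrm{GL}_{m+1}(R)$ be the resulting group, and write $E_{ij}(f)$ for the elementary matrices. The shears $v_i\mapsto v_i+f(\xi,\zeta,\eta)v_j$ show that $E_{ij}(f)\in G$ for $i\ge1$, $j\ne i$ and $f\in R$. Adding $v_2$ to $\xi$, $\zeta$ or $\eta$ shows that $E_{02}(f)\in G$ for $f=\eta,\ \delta-2\zeta,\ \xi$. These three elements generate the unit ideal, because $(\delta-2\zeta)^2-4\xi\eta=\delta^2$ in $R$. Since $[E_{02}(f),E_{21}(g)]=E_{01}(fg)$, we get $E_{01}(1)\in G$.

Each of $v_1,\dots,v_m$ can be multiplied by $\pi$. Conjugating by $E_{01}(1)E_{10}(-1)E_{01}(1)$, we can do the same to the zeroth normal coordinate. Hence there is an automorphism $F$ which fixes $S$ pointwise and acts on the normal bundle as the scalar $\pi$. Along $S$ we obtain a decomposition $R^n=T\oplus N$, on whose summands $dF$ acts as $1$ and $\pi$. The module $N$ is free, with basis $e_0,\dots,e_m$, say.

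\emph{Linearisation.} Put
\[
\iota_k(s,\nu)=s+\pi^k\sum_i\nu_ie_i(s),\qquad\Psi_k=F^{-k}\circ\iota_k.
\]
Fix an affinoid $U\subset S^{\mathrm{an}}$. For an $n$-tuple $y$ of functions on $U\times\D^{m+1}(\varepsilon)$, let $\|y\|'$ be the larger of the supremum norms of its $T$- and $N$-components. This norm is equivalent to the supremum norm, uniformly in $\varepsilon$, and $dF^{-1}$ has operator norm $|\pi|^{-1}$ for it. By Taylor expansion there are $\beta,C>0$, independent of $\varepsilon$, with the following properties. The map $y\mapsto F^{-1}(s+y)-s$ is $|\pi|^{-1}$-Lipschitz on $\{\|y\|'\le\beta\}$, and for small $\varepsilon$,
\[
\|\iota_k-s\|'\le C\varepsilon|\pi|^k,\qquad\|F^{-1}\iota_{k+1}-\iota_k\|'\le C\varepsilon^2|\pi|^{2k}.
\]
If also $\varepsilon\le1$ and $C\varepsilon\le\beta$, the first $k$ iterates under $F^{-1}$ of $\iota_k$ and of $F^{-1}\iota_{k+1}$ stay within distance $\beta$ of $s$. Therefore
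\[
\|\Psi_{k+1}-\Psi_k\|'\le C\varepsilon^2|\pi|^k.
\]
Since $\Psi_{k+l}(s,\nu)=F^{-l}\Psi_k(s,\pi^l\nu)$, the $\Psi_k$ converge on every affinoid in $S^{\mathrm{an}}\times\A^{m+1}$. The limit $\Psi$ agrees with $\iota_0$ to first order along $\{\nu=0\}$, and
\begin{equation}\label{eq:functional}
F^l\Psi(s,\nu)=\Psi(s,\pi^l\nu).
\end{equation}

\emph{$\Psi$ is an open immersion.} Work with points over an arbitrary complete extension of $K$. The differential of $\Psi$ is invertible near each point $(s,0)$, hence everywhere by \eqref{eq:functional}. Suppose that $\Psi(s,\nu)=\Psi(s',\nu')$. Letting $l\to\infty$ in \eqref{eq:functional} gives $s=s'$. As $\Psi(s,\cdot)$ is injective near $0$, it also gives $\nu=\nu'$. Thus $\Psi$ is an \'etale morphism of spaces without boundary which is injective on points over every extension, and so it is an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
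Repeat the proof of part (i), starting from $B_0\subset X_0=\A^n$. At step $k$ choose affine coordinates $w$ on $X_k=\A^n$, and then $\sigma_k$ and $b_k$, as before. Embed $X_k$ in $X_{k+1}=\A^n$ by $\Phi_{b_k^4}\circ w$. The map $\Phi_\delta$ satisfies \eqref{eq:cap}. So Lemma \ref{lem:estimate} applies, with $V$ any closed polydisc in $X_{k+1}$ containing the image of $\D^n(\sigma_k)$ and its cap. The rest of the argument is unchanged. The union has a polydisc exhaustion by Lemma \ref{lem:diagonal}.
\end{proof}

\section{The rank of the Kobayashi seminorm}\label{sec:rank}

Let $(B_k)$ be a polydisc exhaustion of $X$ and let $a\in X(K)$. We may assume that $a\in B_0$. Choose isomorphisms $w^{(k)}:B_k\to\D^n$ sending $a$ to $0$, and let $B_k(\rho)$ be the preimage of $\D^n(\rho)$. For $k\le l$, let $\varphi_{kl}:\D^n\to\D^n$ be the inclusion $B_k\subset B_l$ in these coordinates, and put $M_{kl}=d\varphi_{kl}(0)$. This matrix has entries in $K^\circ$. The number $\lambda_k=\|\varphi_{k,k+1}\|_1$ is less than $1$, and the Schwarz lemma gives
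\begin{equation}\label{eq:schwarz}
B_k\subset B_l(\lambda_k)\qquad\text{for all }l>k.
\end{equation}

\begin{defn}\label{def:rank}
The \emph{Kobayashi seminorm} on $T_aX$ is the decreasing limit
\[
\kappa(v)=\lim_{k\to\infty}\|dw^{(k)}(v)\|.
\]
The \emph{rank} of $(X,a)$ is the codimension of $\ker\kappa$.
\end{defn}

Any two exhaustions interlace, so $\kappa$ depends only on $(X,a)$. If $K$ is discretely valued, the $\lambda_k$ are bounded away from $1$, and $\kappa=0$. For the rest of this section we assume that $|K^\times|$ is dense in $\mathbb R_{>0}$.

\begin{lem}\label{lem:minor}
Let $\varphi:\D^n\to\D^n$ be an open immersion with $\varphi(0)=0$. Suppose that $d\varphi(0)$ has an $(n-1)\times(n-1)$ minor of absolute value at least $\theta$. Then $\varphi:\D^n(\rho)\to\A^n$ is Runge for every $\rho\in|K^\times|$ with $\rho<\theta$.
\end{lem}
\begin{proof}
After permuting the coordinates of the source and the target, the map $\psi=(\varphi_1,\dots,\varphi_{n-1},w_n)$ has a differential $M=d\psi(0)$ with $|\det M|\ge\theta$. By Cramer's rule, $\|M^{-1}\|\le\theta^{-1}$. So $M^{-1}\psi=\mathrm{id}+h$, where $h$ has order at least two and
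\[
\|h\|_\rho\le\rho^2/\theta<\rho.
\]
Thus $M^{-1}\psi$ is a new coordinate system on $\D^n(\rho)$, in which $\varphi_1,\dots,\varphi_{n-1}$ are independent linear forms. After a further change by an element of $\mathrm{GL}_n(K^\circ)$, they span the same space as the first $n-1$ coordinates. Rescaling the source and making a linear change in the target, we are in the situation of Lemma \ref{lem:graph}.
\end{proof}

\begin{prop}\label{prop:positive}
If $(X,a)$ has dimension $n\ge2$ and rank at least $n-1$, then $X$ is Stein.
\end{prop}
\begin{proof}
Let $d_k$ be the largest absolute value of an $(n-1)\times(n-1)$ minor of $M_{0k}$. We first bound $d_k$ from below. There is a hyperplane $E\subset K^n\cong T_aX$ on which $\kappa$ is a norm. By equivalence of norms, there is $c>0$ such that $\|M_{0k}v\|\ge c\|v\|$ for all $v\in E$ and all $k$. Let $s_1\ge\dots\ge s_n$ be the absolute values of the elementary divisors of $M_{0k}$. There is a plane on which $\|M_{0k}v\|\le s_{n-1}\|v\|$, and this plane meets $E$ nontrivially. Hence $s_{n-1}\ge c$, and $d_k=s_1\cdots s_{n-1}\ge c^{n-1}$.

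Since $M_{0l}=M_{kl}M_{0k}$, the sequence $d_k$ decreases, to a limit $d>0$. Moreover $M_{kl}$ has an $(n-1)\times(n-1)$ minor of absolute value at least $d_l/d_k\ge\theta_k$, where $\theta_k=d/d_k$. As $\theta_k\to1$, we can choose $k_0<k_1<\cdots$ and $\rho_i\in|K^\times|$ with
\[
\lambda_{k_{i-1}}<\rho_i<\theta_{k_i}\qquad(i\ge1).
\]
Put $U_i=B_{k_i}(\rho_i)$. By \eqref{eq:schwarz} we have $U_i\subset B_{k_i}\Subset U_{i+1}$, so the $U_i$ form an affinoid exhaustion. By Lemma \ref{lem:minor}, the polynomials in $w^{(k_{i+1})}$ are dense in $\cO(U_i)$. So each inclusion $U_i\subset U_{i+1}$ is Runge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(ii)$\Rightarrow$(i): This follows from Lemma \ref{lem:graph}, Theorem \ref{thm:A} and Proposition \ref{prop:positive}.

(i)$\Rightarrow$(ii): Let $n\ge3$ and $r\le n-2$. We construct a non-Stein example. Choose $I\subset\{1,4,5,\dots,n\}$ with $r$ elements, and choose $\mu_k\in K$ with $|\mu_k|<1$ and $\prod_k|\mu_k|>0$. Let $D_k$ be the diagonal matrix with entry $\mu_k$ at the places in $I$ and entry $\pi$ elsewhere.

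Start with $B_0=\D^n$ and $a=0$. Given $B_k=\D^n$, choose $b_k$ with $0<|b_k|<1$ and $B_k(|b_k|^2)\subset B_0$. Put $\delta_k=b_k^4$, and embed $B_k$ in $B_{k+1}=\D^n$ by $D_kW_{\delta_k}$. Let $X$ be the union. The differential of $W_\delta$ at $0$ is
\[
(x,t,u,w')\mapsto(x,\delta^2u,-\delta t,w').
\]
It follows that $\kappa(v)=\big(\prod_k|\mu_k|\big)\max_{i\in I}|v_i|$, so the rank is $r$.

The centre of the $k$th cap is the point $q_k=D_k(0,\delta_k,0,\dots,0)\in B_{k+1}$. By \eqref{eq:max}, it lies in the hull $\widehat B_0$. It does not lie in $B_k$, since this would require $x=0$ and $\delta_k^2u=\delta_k$ with $|u|\le1$. So $\widehat B_0$ is not compact, and $X$ is not Stein by Theorem \ref{thm:known}(ii).
\end{proof}

\section{The cohomological obstruction}\label{sec:cohomology}

Let $(U_k)$ be an affinoid exhaustion of $X$, and put $A_k=\cO(U_k)$. The following lemma is the standard open mapping argument for projective systems of Banach spaces.

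\begin{lem}\label{lem:ML}
Suppose that $H^1(X,\cO)=0$. Then for every $k$ there is $l>k$ such that the image of $A_l$ in $A_k$ lies in the closure $C_k$ of the image of $\cO(X)$.
\end{lem}
\begin{proof}
Consider the continuous map of Fr\'echet spaces
\[
\Theta:\prod_jA_j\to\prod_jA_j,\qquad(f_j)\mapsto(f_j-f_{j+1}|_{U_j}).
\]
A sequence $(g_j)$ defines a \v Cech cocycle, with value $g_i+\dots+g_{j-1}$ on $U_i\cap U_j$ for $i<j$. This cocycle is a coboundary by hypothesis. So $\Theta$ is surjective, and hence open. The image of $\{\|f_k\|\le1\}$ therefore contains all sequences which vanish in the places $j<l$, for some $l>k$.

Given $g\in A_l$, apply this to the sequence whose only nonzero term is $g$, in place $l$. The terms $f_j$ with $j>l$ of a preimage glue to a function $f\in\cO(X)$, and $f_k=(f+g)|_{U_k}$ has norm at most $1$. Replacing $g$ by $\pi^{-m}g$ and letting $m\to\infty$ shows that $g|_{U_k}\in C_k$.
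\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
One implication is Theorem \ref{thm:known}(i). For the other, suppose that $H^1(X,\cO)=0$. We verify the conditions of Theorem \ref{thm:known}(ii). Fix $k$, and let $l$ be as in Lemma \ref{lem:ML}.

Two distinct Berkovich points of $U_k$ are separated by $|g|$ for some $g\in A_l$. Approximating $g$ on $U_k$, we see that they are separated by $|f|$ for some $f\in\cO(X)$. As $k$ is arbitrary, this gives the first condition.

Now let $y\in\widehat U_k$. The seminorm $f\mapsto|f(y)|$ on $\cO(X)$ is bounded by the norm of $A_k$, so it induces a bounded multiplicative seminorm on $C_k$. Its pullback along $A_l\to C_k$ is a Berkovich point $y'$ of $U_l$ which agrees with $y$ on $\cO(X)$. By the first condition, $y=y'$. Thus $\widehat U_k$ is a closed subset of $U_l$, and so it is compact. Every compact set lies in some $U_k$, which gives the second condition.
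\end{proof}

\end{document}
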